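# Equidimensional terminal models of elliptic fibrations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every elliptic fibration, of any dimension and with or without a section, is birational to an equidimensional fibration $f:X\to B$ with $X$ $\mathbb Q$-factorial and terminal and $K_X\sim_{\mathbb Q}f^*(K_B+\Lambda)$, where $(B,\Lambda)$ is klt. Grassi and Wen obtained equidimensionality outside a subset of codimension three. If $K_X$ is also required to be nef, we show that their codimension bound is optimal in every dimension $n\ge4$.

## 1. Introduction

We work over $\mathbb C$ with normal projective varieties. A fibration $\pi:Y\to T$ is *elliptic* if its generic fibre is a smooth curve of genus one. No section is assumed.

A *base* is a variety birational to $T$. A *model* is a fibration $f:X\to B$ birationally equivalent to $\pi$. A model is:

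- *relatively minimal* if $X$ is $\mathbb Q$-factorial and terminal and $K_X$ is $f$-nef;
- *equidimensional* if every fibre has dimension $\dim X-\dim B$.

### Previous results

Let $n=\dim Y$. The main theorem of Grassi and Wen [GW] produces a relatively minimal model with $K_X\equiv f^*(K_B+\Lambda)$ and $(B,\Lambda)$ klt. In the pseudo-effective case it assumes the minimal model program in dimension $n-1$, and it makes $K_X$ nef. In both cases it makes $f$ equidimensional **outside a closed subset of $B$ of codimension at least three**. This is also the bound recorded in 2026 in [GMPSW, Theorem 2.9].

Recent preprints establish good minimal models in all dimensions (see [OAI] and [HL]). They remove the conjectural hypothesis from [GW], but the existence of a good minimal model does not control fibre dimension. We do not use them.

Equidimensionality everywhere was known in the following cases.

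- For $n=3$ it is due to Nakayama [Na, Appendix A] and Grassi [Gr]. Nakayama calls such models *standard*.
- For fibrations with a section, flat regular models were constructed by Miranda [Mi] for $n=3$ and by Szydlo [Sz] over higher-dimensional bases.
- Equidimensional toroidal models always exist [AK], and there are equidimensional log canonical models carrying a vertical boundary [ACSS]. Their total spaces need not be terminal, and $K_X$ need not be a pullback.

### New results

**Theorem A.** *Let $\pi$ be an elliptic fibration of any dimension, and let $B'$ be any base. There is a birational morphism $B\to B'$ such that:*

1. *$B$ has only abelian quotient singularities;*
2. *relatively minimal models $f:X\to B$ exist, and every one of them is equidimensional over all of $B$;*
3. *each of them satisfies $K_X\sim_{\mathbb Q}f^*(K_B+\Lambda)$, where $\Lambda$ is the divisor of Kodaira's formula and $(B,\Lambda)$ is klt.*

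*If $\pi$ has a rational section, then $B$ can be taken smooth and every such $f$ is flat.*

In particular, in the non-pseudo-effective case the codimension three set of [GW] can be taken empty, with no other change to their conclusion. The proof also works in higher relative dimension under an integrality condition (I), defined in §2.

**Theorem B.** *Suppose that the generic fibre of $\pi$ is smooth with trivial canonical bundle, and that (I) holds. Then statements 1 and 2 of Theorem A hold, and $K_X\sim_{\mathbb Q}f^*L$ for some $L$. Condition (I) holds for all elliptic fibrations, and whenever the moduli b-divisor is integral.*

A *minimal fibred model* is a relatively minimal model $\bar X\to\bar B$ such that $K_{\bar X}$ is $\mathbb Q$-linearly equivalent to the pullback of a nef divisor. This is what [GW] provides in the pseudo-effective case. (Numerical equivalence upgrades to $\mathbb Q$-linear equivalence by [HX, Theorem 2.12].)

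**Theorem C.** *Let $\pi$ be an elliptic fibration with a minimal fibred model.*

1. *In Theorem A one can choose $B$ so that $K_X$ has a Fujita–Zariski decomposition $K_X=f^*P+f^*N$ on the equidimensional model $X$ itself.*
2. *If $\pi$ has a rational section, it has an equidimensional model $W\to B$ with $W$ canonical and $K_W$ the pullback of a nef divisor.*

These results are sharp.

**Theorem D.**

1. *For every $n\ge4$ there is an elliptic fibration of a smooth Calabi–Yau $n$-fold such that every model $X\to B$ with $X$ canonical and $K_X$ nef has two-dimensional fibres over a nonempty set of codimension three.*
2. *For every $n\ge4$ there is an elliptic fibration of a smooth Calabi–Yau $n$-fold, with a rational section, such that the same holds for every model with $X$ $\mathbb Q$-factorial and terminal and $K_X$ nef.*
3. *There is an elliptic threefold such that, in every model with $X$ terminal and $K_X\sim_{\mathbb Q}f^*L$, the base is singular and $f$ is not flat.*

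Non-flat fibres in particular crepant resolutions are well known; see for example [EP]. Theorem D concerns all minimal models at once.

The main idea is to bound the dimension of a fibre by counting the divisors that contain it in a log canonical pair (Proposition 6). This avoids any classification of collisions of singular fibres.

## 2. Two functions on valuations

In §§2–4, the generic fibre of $\pi$ is smooth with trivial canonical bundle. Put $\mathbb K=\mathbb C(T)$ and $d=\dim T$. We write $A$ for log discrepancies.

Fix a rational top form $\omega$ on $Y$ with no zeros or poles on the generic fibre, and a nonzero rational top form $\theta$ on $T$. On every model we take $K_X=\operatorname{div}\omega$ and $K_B=\operatorname{div}\theta$.

We identify prime divisors with their valuations. For a prime divisor $E$ over $Y$ there are two possibilities [BHJ, Lemma 4.1].

- The restriction $\operatorname{ord}_E|_{\mathbb K}$ is trivial. Then $E$ is *horizontal*, and $\operatorname{ord}_E\omega\ge0$.
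- The restriction equals $m_Ev$ for a divisorial valuation $v$ of $\mathbb K$ and an integer $m_E\geq1$. Then $E$ is *vertical* and *lies over* $v$.

Define
$$k(v)=\min_{E\text{ over }v}\frac{\operatorname{ord}_E\omega}{m_E},\qquad \ell(v)=\min_{E\text{ over }v}\frac{\operatorname{ord}_E\omega+1}{m_E},\qquad t(v)=\ell(v)-k(v).$$

To see that the minima exist, take a model $f:X\to B$ with $X$ smooth on which $v$ is a divisor $D\subset B$. Work over the generic point of $D$. A regular form stays regular on higher models, so $k(v)$ is the largest $c$ with $\operatorname{div}\omega\ge cf^*D$. It is therefore attained by a divisor on $X$.

Likewise, $\ell(v)$ is the largest $c$ such that $(X,cf^*D-\operatorname{div}\omega)$ is sub-lc, and it is attained on a log resolution. Evaluating at the two minimizers gives
$$0<t(v)\le1.$$

Put $\mu(v)=\ell(v)-1-\operatorname{ord}_v\theta$. On a base $B$, define the finite sums over prime divisors
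$$\Delta_B=\sum(1-t(D))D,\qquad M_B=\sum\mu(D)D,\qquad L_B=\sum k(D)D=K_B+\Delta_B+M_B.$$

By definition, $\mu$ is the moduli b-divisor of the lc-trivial fibration $(Y,-\operatorname{div}\omega)\to T$. By [Am, Theorem 0.2], it *descends* to every sufficiently high base $B$. This means that $M_B$ is $\mathbb Q$-Cartier and $\mu(v)=v(M_B)$ for all $v$. If $B$ is also $\mathbb Q$-factorial, the definitions give
$$k(v)-v(L_B)=A_{B,\Delta_B}(v)-t(v).\tag{1}$$

For a $\mathbb Q$-factorial base $B$, call $v$ **critical for $B$** if $v$ is exceptional over $B$ and $k(v)\le v(L_B)$.

**Lemma 1.** *Let $f:X\to B$ be a model with $X$ canonical and $K_X\sim_{\mathbb Q}f^*L$. Then $L_B$ is $\mathbb Q$-Cartier, $K_X=f^*L_B$, and $k(v)\ge v(L_B)$ for all $v$.*

*Proof.* On the generic fibre, $\operatorname{div}\omega$ is effective and torsion, hence zero. Write $rK_X=rf^*L+\operatorname{div}g$. Then $g$ has no zeros or poles on the generic fibre, so $g\in\mathbb K$. After changing $L$, we have $K_X=f^*L$.

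Since $X$ is canonical, $\operatorname{ord}_E\omega\ge m_Ev(L)$ for every $E$ over $v$, with equality if $E$ is a divisor on $X$. Thus $k(v)\ge v(L)$, with equality if $v$ is a divisor on $B$. Hence $L=L_B$. ∎

**Lemma 2.** *Let $B$ be a $\mathbb Q$-factorial base with no critical valuation. Then a relatively minimal model $f:X\to B$ exists. For every such model:*

- *$K_X=f^*L_B$;*
- *every vertical prime divisor $E\subset X$ dominates a prime divisor $D\subset B$, and $\operatorname{ord}_E\omega=m_Ek(D)$.*

*Proof.* Take a model $f':Y'\to B$ with $Y'$ smooth and with the same generic fibre as $Y$. The divisor $N=K_{Y'}-f'^*L_B$ is vertical. It is effective because $k(v)\ge v(L_B)$ for all $v$.

For each prime divisor $D\subset B$, some divisor on $Y'$ attains $k(D)$, and this divisor is not in $\operatorname{Supp}N$. So $N$ is *very exceptional* in the sense of [Bi].

By [Bi, Theorem 1.8], if the canonical divisor is relatively $\mathbb Q$-linearly equivalent to an effective very exceptional divisor, then a relative MMP with ample scaling terminates and contracts that divisor. This gives a relatively minimal model with $K_X=f^*L_B$. Any two relatively minimal models are isomorphic in codimension one [KM, 3.54], so the equality holds for all of them.

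If $E\subset X$ lies over $v$, then $v(L_B)=\operatorname{ord}_E\omega/m_E\ge k(v)$. As $v$ is not critical, it is a divisor on $B$, and equality holds. ∎

### The integrality condition

> **(I)** For every divisorial valuation $v$ of $\mathbb K$, at least one of $k(v)$ and $\ell(v)$ is an integer.

This does not depend on $\omega$. It holds if the moduli b-divisor $\mu$ is integral, since then $\ell$ is integer-valued.

It also holds for every elliptic fibration. Let $mF$ be the special fibre of the minimal regular model over $\mathcal O_v$, where $m$ is its multiplicity. Kodaira's classification and canonical bundle formula apply after cutting with a general transversal curve. They give
$$\operatorname{div}\omega=(m-1)F+a\cdot mF,\qquad a\in\mathbb Z.$$
So $k(v)=a+1-1/m$, and $t(v)$ is the log canonical threshold of the fibre:

| Type | ${}_mI_b$ | $II$ | $III$ | $IV$ | $I_b^*$ | $IV^*$ | $III^*$ | $II^*$ |
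|---|---|---|---|---|---|---|---|---|
| $t$ | $1/m$ | $5/6$ | $3/4$ | $2/3$ | $1/2$ | $1/3$ | $1/4$ | $1/6$ |

If $m=1$, then $k(v)\in\mathbb Z$. If $m>1$, the type is ${}_mI_b$ and $\ell(v)=a+1\in\mathbb Z$. If $\pi$ has a rational section, then $m=1$ for every $v$, so $k$ is integer-valued.

From now on assume (I), and put
$$\varepsilon(v)=\lceil\ell(v)\rceil-\ell(v)\in[0,1).$$
This is the fractional part of $-\mu(v)$.

**Lemma 3.**

1. *We have $t(v)\le1-\varepsilon(v)$, with equality if $k(v)\in\mathbb Z$.*
2. *If $E$ attains $k(v)$, then $m_Et(v)\ge1-\varepsilon(v)$.*

*Proof.* If $k(v)\in\mathbb Z$, then $t(v)$ and $1-\varepsilon(v)$ both lie in $(0,1]$ and are congruent modulo $\mathbb Z$. So they are equal, and both claims follow.

Otherwise $\ell(v)\in\mathbb Z$ and $\varepsilon(v)=0$. Then $t(v)\le 1$, and $m_Et(v)=m_E\ell(v)-\operatorname{ord}_E\omega$ is a positive integer. ∎

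## 3. Choosing the base

Start with a smooth base $B_0\to B'$ to which $\mu$ descends. Choose it with a reduced simple normal crossing divisor $\Sigma_0$ containing the supports of $M_{B_0}$ and $\Delta_{B_0}$. A *stratum* is an irreducible component of an intersection of components of $\Sigma_0$. These properties persist when we blow up a stratum and replace $\Sigma_0$ by its reduced preimage.

The first step is the classical order reduction for monomial ideals (cf. [Ko2, 3.111]).

**Lemma 4.** *After finitely many blow-ups of strata we reach a pair $(B_1,\Sigma_1)$ such that*
$$\sum_{D\ni b}\varepsilon(D)<1\quad\text{for every point }b.\tag{2}$$

*Proof.* Give a stratum $Z$ the weight $\sum_{D\supset Z}\varepsilon(D)$. Call $Z$ *bad* if its weight is at least $1$. All weights, on all models, lie in $\frac1N\mathbb Z$, where $NM_{B_0}$ is integral.

Suppose a bad stratum exists. Let $c\ge2$ be the least codimension of one. Let $w$ be the largest weight in codimension $c$, and let $s$ be the number of codimension $c$ strata of weight $w$. Blow up one of them, say a component $Z$ of $D_1\cap\dots\cap D_c$.

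Minimality of $c$ gives $w-\varepsilon(D_i)<1$ for each $i\le c$. Since $\mu$ descends, the exceptional divisor $G$ satisfies
$$\varepsilon(G)=w-1<\varepsilon(D_i)\qquad(i\le c).$$

A new stratum not contained in $G$ is the strict transform of an old stratum other than $Z$, with the same codimension and weight.

A new stratum contained in $G$ fails to lie in the strict transform of some $D_i$ with $i\le c$. In its list of divisors, replace $G$ by this $D_i$. The result describes an old stratum of the same codimension and strictly larger weight.

Hence either no bad stratum remains, or $(-c,w,s)$ drops lexicographically. As $c\le d$, the process ends. ∎

**Lemma 5.** *There are only finitely many critical valuations for $B_1$. Each is monomial with respect to $\Sigma_1$ and has $\varepsilon(v)=0$. If $k$ is integer-valued, there are none.*

*Proof.* Let $v$ be critical. By (1),
$$A_{B_1,\Sigma_1}(v)+\sum_{D\subset\Sigma_1}t(D)\,v(D)=A_{B_1,\Delta_{B_1}}(v)\le t(v)\le1.$$
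The first term is a nonnegative integer. If it were positive, we would get $v(\Sigma_1)=0$ and $A_{B_1}(v)=1$. This is impossible for an exceptional divisor over a smooth variety.

So $v$ is an lc place of $(B_1,\Sigma_1)$. It is therefore monomial along a component of some $D_1\cap\dots\cap D_c$, with $c\ge2$ and positive integer weights $n_i=v(D_i)$. These satisfy
$$\sum_{i=1}^c n_i\,t(D_i)\le t(v)\le1.\tag{3}$$
This proves finiteness.

Let $I=\{i:k(D_i)\in\mathbb Z\}$. By (I), $\varepsilon(D_i)=0$ for $i\notin I$. Since $\mu$ descends,
$$\varepsilon(v)\equiv\sum_{i\in I}n_i\,\varepsilon(D_i)\pmod{\mathbb Z}.$$
Both remaining assertions follow once we show $I=\varnothing$.

Suppose $I\neq\varnothing$. By Lemma 3,
$$q:=\sum_{i\in I}n_i\,t(D_i)=\sum_{i\in I}n_i(1-\varepsilon(D_i)).$$
This number is positive and congruent to $-\varepsilon(v)$ modulo $\mathbb Z$. Hence $q\ge1-\varepsilon(v)\ge t(v)$.

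Comparing with (3) forces $I=\{1,\dots,c\}$. But then (2) gives $q\ge c-\sum\varepsilon(D_i)>c-1\ge1$, contradicting (3). ∎

### Removing the critical valuations

This step is in the spirit of the b-terminal resolutions of [C+]. We construct projective toroidal modifications $g_i:B_i\to B_1$, given by simplicial subdivisions of the cone complex of $\Sigma_1$ [KKMS, Chapter II], such that:

- every $g_i$-exceptional divisor is critical for $B_1$;
- $L_{B_i}\le g_i^*L_{B_1}$.

Each $B_i$ has abelian quotient singularities, so it is $\mathbb Q$-factorial.

Suppose $v$ is critical for $B_i$. Then $k(v)\le v(L_{B_i})\le v(L_{B_1})$, so $v$ is critical for $B_1$ and hence monomial. Let $h:B_{i+1}\to B_i$ be the star subdivision at $v$. It is projective and simplicial, and its only exceptional divisor $D_v$ corresponds to $v$. Moreover
$$L_{B_{i+1}}=h^*L_{B_i}-\bigl(v(L_{B_i})-k(v)\bigr)D_v\le h^*L_{B_i}.$$
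So both conditions persist.

Each step extracts a new element of the finite set in Lemma 5. The process therefore stops at a base $B$. Let $\Sigma$ be its toroidal boundary. Then:

- **(a)** $(B,\Sigma)$ is a simplicial toroidal embedding without self-intersection, $\mu$ descends to $B$, and $\operatorname{Supp}\Delta_B\subset\Sigma$.
- **(b)** $B$ has no critical valuation.
- **(c)** Inequality (2) holds on $B$.

Property (c) holds because every divisor extracted over $B_1$ has $\varepsilon=0$. If $k$ is integer-valued, then $B=B_1$ is smooth.

## 4. The dimension of the fibres

We use the following inequality.

> **[K+, Theorem 18.22].** Let $(X,\sum c_iE_i)$ be log canonical, with $c_i\ge0$ and with $K_X$ and the prime divisors $E_i$ all $\mathbb Q$-Cartier. If every $E_i$ contains an irreducible subvariety $Z$, then $\sum c_i\le\operatorname{codim}_XZ$.

It is stated there for a point $Z$. The general case follows by cutting with $\dim Z$ general hyperplanes.

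**Proposition 6.** *Assume (I), and let $B$ satisfy (a) and (b). For every relatively minimal model $f:X\to B$ and every closed point $b\in B$,*
$$\dim f^{-1}(b)\le\dim X-d+\sum_{D\ni b}\varepsilon(D).$$

*Proof.* Let $D_1,\dots,D_c$ be the components of $\Sigma$ through $b$. A neighbourhood $U$ of $b$ has an étale map to $U_\sigma\times\mathbb A^{d-c}$ sending $b$ to the torus-fixed point. Here $\sigma$ is a $c$-dimensional simplicial cone, and $D_1,\dots,D_c$ come from the toric divisors of $U_\sigma$.

Let $D_{c+1},\dots,D_d$ come from the coordinate hyperplanes of $\mathbb A^{d-c}$. After shrinking $U$, the $D_i$ are $d$ distinct prime divisors through $b$. Their sum $\Xi$ contains $\Sigma\cap U$, and $(U,\Xi)$ is lc.

On $X_U=f^{-1}(U)$, put
$$\Gamma=\sum_{i=1}^dt(D_i)\,f^*D_i.$$

*The pair $(X_U,\Gamma)$ is log canonical.* By Lemma 2,
$$K_X+\Gamma=f^*(K_B+\Xi+M_B)\quad\text{on }X_U.$$
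Horizontal divisors have positive log discrepancy, because $X$ is terminal and $\Gamma$ is vertical. If $E$ lies over $v$ and has centre on $X_U$, then
$$\begin{aligned}A_{X_U,\Gamma}(E)&=\operatorname{ord}_E\omega+1-m_E\,v(K_B+\Xi+M_B)\\&\ge m_E\bigl(\ell(v)-\mu(v)-v(K_B+\Xi)\bigr)\\&=m_E\,A_{U,\Xi}(v)\ \ge\ 0.\end{aligned}$$

*Counting divisors.* Let $Z$ be an irreducible component of $f^{-1}(b)$. Since $D_i$ is $\mathbb Q$-Cartier, $f^{-1}(D_i)$ has pure codimension one. So $Z$ lies in one of its components, say $E_i$.

By Lemma 2, $E_i$ dominates $D_i$ and attains $k(D_i)$. In particular, $E_1,\dots,E_d$ are distinct. By Lemma 3, the coefficient of $E_i$ in $\Gamma$ is
$$m_{E_i}\,t(D_i)\ge1-\varepsilon(D_i).$$
As $X$ is $\mathbb Q$-factorial, the pair $\bigl(X_U,\sum(1-\varepsilon(D_i))E_i\bigr)$ is lc. The quoted inequality gives
$$\operatorname{codim}_XZ\ge d-\sum_{i=1}^d\varepsilon(D_i).\qquad∎$$

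**Proof of Theorems A and B.** Take the base $B$ of §3. By Lemma 2, relatively minimal models exist and satisfy $K_X=f^*L_B$. By Proposition 6 and (c), every fibre has dimension strictly less than $\dim X-d+1$. So $f$ is equidimensional. The two cases of (I) were checked in §2. This proves Theorem B.

In the elliptic case, choose $B_0$ so that the $j$-invariant is a morphism and the discriminant has simple normal crossings. The canonical bundle formula [Fu], [Ko1] gives $M_B\sim_{\mathbb Q}\frac1{12}J$, where $J$ is the pullback under $j$ of a general point of $\mathbb P^1$.

Put $\Lambda=\Delta_B+\frac1{12}J$. By the table in §2, this is the divisor of Kodaira's formula, and $L_B\sim_{\mathbb Q}K_B+\Lambda$. The pair $(B,\Delta_B)$ is klt by (1) and (b), so $(B,\Lambda)$ is klt by Bertini's theorem.

If there is a rational section, then $k$ is integer-valued and $B$ is smooth. Terminal singularities are Cohen–Macaulay, so the equidimensional morphism $f$ is flat. ∎

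## 5. Proof of Theorem C

Let $\bar X\to\bar B$ be a minimal fibred model, and put $\bar L=L_{\bar B}$. By Lemma 1, $\bar L$ is nef, it pulls back to $K_{\bar X}$, and $k(v)\ge v(\bar L)$ for all $v$.

### Part 1

Apply Theorem A with $B'=\bar B$, and let $g:B\to\bar B$ be the resulting morphism. Put $P=g^*\bar L$ and $N=L_B-P\ge0$. Then $K_X=f^*P+f^*N$.

Let $p:V\to X$ and $q:V\to\bar X$ be any common resolution. We have $p^*f^*P=q^*K_{\bar X}$. Since $X$ is terminal, we also have $p^*K_X\le K_V$.

Let $P'\le p^*K_X$ be nef. Then $P'-q^*K_{\bar X}$ is $q$-nef, and its pushforward by $q$ is $\le0$. The negativity lemma gives $P'\le p^*f^*P$. This is the defining property of a Fujita–Zariski decomposition.

### Part 2

*The base.* Take a resolution $g:B_0\to\bar B$ as in the proof of Theorem A. Define $\Delta_0$ by $K_{B_0}+\Delta_0+M_{B_0}=g^*\bar L$. Then
$$A_{B_0,\Delta_0}(v)=\ell(v)-v(\bar L)\ge t(v)>0.$$
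So $(B_0,\Delta_0+\frac1{12}J)$ is sub-klt. It is the crepant pullback of the klt pair $(\bar B,\Delta_{\bar B}+\frac1{12}g_*J)$.

Consider the valuations $v$ exceptional over $\bar B$ with $k(v)=v(\bar L)$. Each has log discrepancy at most $t(v)\le1$ for this klt pair. Hence they are finite in number [KM, 2.36], and a $\mathbb Q$-factorial modification $B\to\bar B$ extracts exactly them [BCHM, Corollary 1.4.3].

Now $L_B$ is the pullback of $\bar L$, and $B$ has no critical valuation. Let $f:X\to B$ be given by Lemma 2.

*The model.* Let $S\subset X$ be the closure of the rational section. For small $\delta>0$, the pair $(X,\delta S)$ is klt and $K_X+\delta S$ is big over $B$. By [BCHM, Theorem 1.2], it has a log canonical model
$$W=\operatorname{Proj}_B\mathcal R,\qquad\mathcal R=\bigoplus_{i\ge0}f_*\mathcal O_X(iS).$$
The map $X\dashrightarrow W$ is a birational contraction, so $K_W$ is the pullback of $L_B$. Thus $W$ is crepant to $X$. It has canonical singularities, and $K_W$ is nef.

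*The fibres.* Fix an equation $y^2=x^3+\alpha x+\beta$ of the generic fibre, with origin $S$. Put
$$G=\sum_D\left\lfloor\min\left(\tfrac14\operatorname{ord}_D\alpha,\ \tfrac16\operatorname{ord}_D\beta\right)\right\rfloor D.$$

Over the generic point of a divisor $D\subset B$, the variety $X$ is the minimal regular model. There, $\mathcal R$ is the graded ring of the minimal Weierstrass model [Li, Theorem 9.4.35]. Its coordinates are $x/u^2$ and $y/u^3$, where $u$ is a local equation of $G$.

Every vertical divisor on $X$ dominates a divisor on $B$. So membership in $\mathcal R$ can be tested at these generic points, and
$$\mathcal R_i=\bigoplus_{\substack{a\ge0,\ b\in\{0,1\}\\2a+3b\le i}}\mathcal O_B\bigl((2a+3b)G\bigr)\,x^ay^b.$$

Locally on $B$, write $rG=\operatorname{div}s$ with $r>0$. Put $z=1\in\mathcal R_1$ and $\xi=x^r/s^2\in\mathcal R_{2r}$. For a term $\varphi x^a\in\mathcal R_i$,
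$$(\varphi x^a)^r=(\varphi^rs^{2a})\,\xi^a\,z^{r(i-2a)}\in\mathcal O_B[z,\xi].$$
The square of a term with $b=1$ is a sum of terms with $b=0$. Hence $\mathcal R$ is integral over $\mathcal O_B[z,\xi]$.

So, locally on $B$, the variety $W$ is finite over $B\times\mathbb P(1,2r)$. Its fibres are therefore curves. ∎

## 6. Proof of Theorem D

For parts 1 and 2, let $V$ be $\mathbb P^2$ or $\mathbb F_1$. Let $F_0,F_1,F_2$ be general anticanonical sections on $V$, and let $s_0,s_1,s_2$ be general forms of degree $n$ on $\mathbb P^{n-1}$. Put
$$Y=\{s_0F_0+s_1F_1+s_2F_2=0\}\subset\mathbb P^{n-1}\times V.$$

The $F_i$ have no common zero, so $Y$ is smooth by Bertini's theorem. By adjunction and the Lefschetz theorem, $Y$ is a simply connected Calabi–Yau $n$-fold with
$$\operatorname{Pic}Y=\mathbb ZH\oplus\operatorname{Pic}V,$$
where $H$ is the hyperplane class of $\mathbb P^{n-1}$.

The projection $\pi:Y\to\mathbb P^{n-1}$ is elliptic. Its fibre is all of $V$ exactly over the set $Z=\{s_0=s_1=s_2=0\}$. This set is nonempty of codimension three.

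### Part 1

Take $V=\mathbb P^2$, with line class $h$. The general fibres of both projections of $Y$ are positive-dimensional. So every effective class is $aH+bh$ with $a,b\ge0$, and every big class is ample.

Let $X\to B$ be a model with $X$ canonical and $K_X$ nef. By the negativity lemma, $X$ and $Y$ are crepant. Since $Y$ is smooth, $Y\dashrightarrow X$ is a birational contraction.

Therefore $X$ is the Proj of the section ring of a big divisor on $Y$, namely the pullback of an ample divisor on $X$. That divisor is ample, so $X\cong Y$.

The pullback of an ample divisor on $B$ has degree zero on the generic fibre, so it is a positive multiple of $H$. Hence $X\to B$ is isomorphic to $\pi$.

### Part 2

Take $V=\mathbb F_1=\operatorname{Bl}_p\mathbb P^2$, with exceptional curve $\sigma$. Let $S$ and $R$ be the pullbacks to $Y$ of $\sigma$ and of a ruling. They have degrees $1$ and $2$ on the generic fibre $C$. In particular, $S$ gives a rational section.

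*The Picard group of $C$.* A non-integral member of $|-K_V|\cong\mathbb P^8$ either contains $\sigma$, or comes from a line and a conic, one of which passes through $p$. Each of these families has dimension $6$. So our general net has only finitely many non-integral members.

Since $s_0,s_1,s_2$ form a regular sequence, the fibres of $\pi$ are integral outside a set of codimension two. Also $\pi^{-1}(Z)$ has codimension two in $Y$. Hence every vertical prime divisor on $Y$ is a pullback from $\mathbb P^{n-1}$, and
$$\operatorname{Pic}C=\operatorname{Pic}Y/\mathbb ZH=\mathbb ZS\oplus\mathbb Z\tau,\qquad\tau=R-2S,\quad\deg\tau=0.$$

*All minimal models.* Let $X\to B$ be a model with $X$ $\mathbb Q$-factorial and terminal and $K_X$ nef. Every birational map $Y\dashrightarrow X$ is an isomorphism in codimension one.

The pullback of an ample divisor on $B$ is vertical, so it corresponds to a positive multiple of $H$. Taking section rings gives $B\cong\mathbb P^{n-1}$, compatibly with the fibrations.

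Choose an ample Cartier divisor $A$ on $X$, and write $A|_C=\delta S+b\tau$ with $\delta>0$. As $X$ is $\mathbb Q$-factorial, its ample cone is open in $\operatorname{Pic}(Y)_{\mathbb R}$. We may therefore assume $2b\notin\delta\mathbb Z$.

Translations by multiples of $\tau$ change $b$ by arbitrary multiples of $\delta$. Inversion about $S$ changes $b$ to $-b$. After composing $\phi:Y\dashrightarrow X$ with such automorphisms of $C$, we have $0<b<\delta/2$. After adding a multiple of $H$ to $A$, we get
$$\phi_*^{-1}A\sim aS+bR+cH,\qquad a=\delta-2b>0,\quad b>0,\quad c>0.$$

For $m\gg0$, write
$$m(aS+bR+cH)=(S+2R+H)+(mb-2)R+(mc-1)H+(ma-1)S.$$
The class $S+2R+H$ is very ample, and $R$ and $H$ are free. So the complete linear system embeds $Y\setminus S$.

This linear system corresponds to $|mA|$, which embeds $X$. Hence $\phi$ embeds $Y\setminus S$ in $X$ over $\mathbb P^{n-1}$. The fibre of $X$ over each point of $Z$ thus contains the surface $V\setminus\sigma$. Since $X$ has no divisor over $Z$, the general such fibre has dimension exactly two.

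### Part 3

Let $T$ be an abelian surface. Choose $u_1,u_2\in\mathbb K=\mathbb C(T)$ that are local coordinates at some point, and put $\varphi=u_1u_2^2$.

Let $\mathbb Z/5$ act on $\mathbb K'=\mathbb K(\varphi^{1/5})$ as the Galois group, and on an elliptic curve $E_0$ by translation by a point of order $5$. Let $Y\to T$ have generic fibre $(E_0\times\operatorname{Spec}\mathbb K')/(\mathbb Z/5)$.

Take $\omega=dz\wedge\theta$, where $dz$ is an invariant form on $E_0$. Let $e\in\{1,5\}$ be the ramification index of $\mathbb K'/\mathbb K$ at $v$. The group acts freely on $E_0$, so the quotient construction gives a regular model over $\mathcal O_v$. Its special fibre is $e$ times a smooth curve, along which $\omega$ has order $e(\operatorname{ord}_v\theta+1)-1$. Thus $\mu=0$, and
$$t(v)=\begin{cases}1&\text{if }5\mid v(\varphi),\\[2pt]1/5&\text{otherwise.}\end{cases}$$

Every smooth base $B$ maps to the abelian surface $T$, so it is obtained from $T$ by blowing up points. We claim that $B$ has a point with local coordinates $w_1,w_2$ such that
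$$\varphi=w_1^aw_2^b,\qquad b\equiv2a\not\equiv0\pmod5.$$
This holds on $T$. If such a point is blown up, the blow-up has a point with exponents $(a+b,a)$, and $a\equiv2(a+b)\not\equiv0\pmod5$. The claim follows by induction.

Near such a point, $\Delta_B=\frac45\operatorname{div}(w_1w_2)$. Let $v$ be the monomial valuation with $v(w_1)=1$ and $v(w_2)=2$. Then $v(\varphi)=a+2b\equiv0\pmod5$, so
$$A_{B,\Delta_B}(v)=\tfrac35<1=t(v).$$
By (1), $k(v)<v(L_B)$. By Lemma 1, no model over $B$ has $X$ canonical and $K_X\sim_{\mathbb Q}f^*L$.

Finally, a terminal threefold has isolated singularities, so every fibre of $f$ contains a smooth point of $X$. If $f$ were flat, $B$ would be smooth, because regularity descends along flat local homomorphisms. We have just excluded this. ∎

We do not know whether Theorem B holds without condition (I).
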